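\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\re}{\mathrm{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$}

\begin{document}

\begin{center}
{\large{\textbf{Schatten-class and compact perturbations\\ of Toeplitz operators: short proofs}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{center}
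\parbox{12cm}{\small Didas, Eschmeier and Schillo proved that an operator $S$ on the Hardy space of a strictly
pseudoconvex or bounded symmetric domain lies within $\Scal_p$, $1 \leq p < \infty$, of a Toeplitz operator
exactly when $T_\theta^* S T_\theta - S \in \Scal_p$ for all inner functions $\theta$. We deduce this in a few
lines from Baire's theorem, applied to the inner functions in the $L^2$-metric. We also give a short proof of their
description of the commutant modulo $\Scal_p$ of the analytic Toeplitz operators on the ball and the polydisc,
including the required facts on Hankel operators. With one further argument the category method covers
$p = \infty$. This extends a theorem of Xia to several variables and answers a question of the three authors.}
\end{center}

\vspace{1cm}

\centerline{\textbf{\S1 \, Introduction and main results}}

\vspace{.5cm}

Let $D \subset \C^n$ be a smoothly bounded strictly pseudoconvex domain or a bounded symmetric and circled domain.
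Let $A(D)$ consist of the continuous functions on $\overline{D}$ that are holomorphic on $D$, let $\sigma$ be the canonical
probability measure on its Shilov boundary, and let $H^2(D)$ be the closure of $A(D)$ in $L^2(\sigma)$. We write
$\Scal_p$ $(1 \leq p < \infty)$ for the Schatten classes and $\Scal_\infty$ for the compact operators.
This note concerns two algebraic characterizations of Toeplitz operators on $H^2(D)$ and their validity modulo $\Scal_p$.

The first says that the algebra $\Tcal_a = \{T_g : g \in H^\infty(D)\}$ is its own commutant. Put
\[
\Tcal_a^{\mathrm{ec},p} = \{ S \in B(H^2(D)) : [S,T_g] \in \Scal_p \text{ for all } g \in H^\infty(D)\}.
\]
Davidson \cite{davidson} computed this set for the unit disc and $p = \infty$. Guo and Wang \cite{guo-wang} solved the
finite-rank version on the ball $\B_n$ and the polydisc $\D^n$ and raised the problem for the Schatten classes.
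The following answer is Theorem 1 of Didas, Eschmeier and Schillo \cite{des}.

\begin{thm}\label{concrete-commutant}
Let $n \geq 2$. Then $\Tcal_a^{\mathrm{ec},p} = \Tcal_a + \Scal_p$ on $H^2(\B_n)$ for $1 \leq p \leq 2n$, and on
$H^2(\D^n)$ for $1 \leq p < \infty$.
\end{thm}

The second characterization is the Brown--Halmos type condition $T_\theta^* S T_\theta = S$ for inner $\theta$.
Solving a problem of Douglas, Xia \cite{xia} showed that on the disc it remains valid modulo compact operators.
For $p < \infty$ the next statement is Theorem 2 of \cite{des}. The case $p = \infty$, $n \geq 2$, is posed there as
an open question, and we know of no earlier solution.

\begin{thm}\label{concrete-perturbation}
Let $D$ be as above, let $1 \leq p \leq \infty$ and let $S \in B(H^2(D))$. Then $T_\theta^* S T_\theta - S \in \Scal_p$ for
every inner function $\theta$ on $D$ if and only if $S - T_f \in \Scal_p$ for some $f \in L^\infty(\sigma)$.
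\end{thm}

Both results are proved in \cite{des} in an abstract form. We keep that generality by working with the following data:
a probability measure $\mu$, a weak$^*$ closed unital subalgebra $\Acal \subset L^\infty(\mu)$, a weak$^*$
continuous unital $*$-representation $f \mapsto M_f$ of $L^\infty(\mu)$ on a Hilbert space $\Kcal$, and a closed
subspace $\Hcal \subset \Kcal$ invariant under $M_g$ for all $g \in \Acal$. With $P$ the orthogonal projection onto $\Hcal$, set
\[
T_f = P M_f|\Hcal, \qquad H_f = (1-P) M_f|\Hcal \qquad (f \in L^\infty(\mu)).
\]
The inner functions and the abstract Toeplitz operators are the elements of
\begin{align*}
I &= \{\theta \in \Acal : |\theta| = 1 \ \mu\text{-a.e.}\}, \\
\Tcal &= \{X \in B(\Hcal) : T_\theta^* X T_\theta = X \text{ for all } \theta \in I\}.
\end{align*}
Two further hypotheses will be used, each only where it is stated.
\begin{itemize}
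\item[(M)] Every operator on $\Kcal$ commuting with all $M_\theta$, $\theta \in I$, equals $M_f$ for some $f \in L^\infty(\mu)$.
\item[(N)] There is a function $u \in I$ with $u^k \to 0$ in the weak$^*$ topology.
\end{itemize}

\begin{thm}\label{commutant}
Let $1 \leq p < \infty$. If $S \in B(\Hcal)$ and $[S,T_g] \in \Scal_p$ for all $g \in \Acal$, then $S \in \Tcal + \Scal_p$.
Under {\rm (M)}, the operators with this property are exactly the sums $T_f + K$ with $K \in \Scal_p$,
$f \in L^\infty(\mu)$ and $H_f \in \Scal_p$.
\end{thm}

\begin{thm}\label{perturbation}
Assume {\rm (N)}, and let $1 \leq p \leq \infty$ and $S \in B(\Hcal)$. Then $T_\theta^* S T_\theta - S \in \Scal_p$ for all
$\theta \in I$ if and only if $S \in \Tcal + \Scal_p$.
\end{thm}

Let us check that these statements contain those of \cite{des}. There $A$ is a closed algebra of continuous functions on a
compact subset of $\C^n$, containing the polynomials, and $\mu$ is a Borel probability measure on its Shilov boundary $\partial_A$.
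The pair $(A,\mu)$ is called regular if each strictly positive $\phi \in C(\partial_A)$ is the $\mu$-a.e.\ limit of
moduli $|\phi_k| < \phi$ with $\phi_k \in A$. For $A = A(D)$, with $D$ any bounded domain, $\mu$ is called a faithful Henkin
measure if restriction to $\partial_A$ extends to an isometric weak$^*$ continuous algebra homomorphism
$r_\mu : H^\infty(D) \to L^\infty(\mu)$. Take $\Acal$ to be the weak$^*$ closure of $A$ in $L^\infty(\mu)$.
Like \cite{des}, we quote two facts from function theory.
\begin{itemize}
\item[(a)] If $(A,\mu)$ is regular, then $I$ generates $L^\infty(\mu)$ as a von Neumann algebra
(Aleksandrov \cite{aleks}; see Corollary 2.5 in \cite{inner}).
\item[(b)] For the domains of Theorem \ref{concrete-perturbation}, the pair $(A(D),\sigma)$ is regular and $\sigma$ is a
faithful Henkin measure (\cite{aleks}, \cite{didas}, \cite{subnormal}).
\end{itemize}
A regular $A$-isometry in the sense of \cite{des} provides data of our kind with $(A,\mu)$ regular:
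$f \mapsto M_f$ is the functional calculus of its minimal normal extension $U$. By (a), condition (M) holds whenever
$W^*(U)$ is maximal abelian. So Theorem \ref{commutant} contains Theorem 3 and Corollary 4 of \cite{des}.

Suppose in addition that $A = A(D)$ and that $\mu$ is a faithful Henkin measure. The range of $r_\mu$ is weak$^*$ closed
and therefore contains $\Acal$. The inner functions on $D$ are by definition the elements of $r_\mu^{-1}(I)$.
Since $L^\infty(\mu) \neq \C$, fact (a) yields a non-constant $u = r_\mu(h) \in I$. The maximum principle gives $|h| < 1$ on $D$,
so $h^k \to 0$ and $u^k \to 0$ weak$^*$. Thus (N) holds, and Theorem \ref{perturbation} contains Theorem 17 of \cite{des}.
In particular, by (b), both (M) and (N) hold for $\Hcal = H^2(D)$ and $\Kcal = L^2(\sigma)$.

The proof of Theorem \ref{perturbation} in \cite{des} develops infinite products of inner functions, carries over Xia's
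gliding hump construction to obtain an $\varepsilon$-$\delta$ estimate near the constants, and then applies Aleksandrov's weak$^*$
approximation theorem. We need none of these steps. A bound near \emph{some} inner function is enough, and Baire's theorem
supplies it. The passage to a weak limit that follows is a variant of a computation in \cite{des}, where it is credited to Xia.
Category arguments for cocycles are familiar in other settings; see for instance \cite{herbst-neeb}.

For Theorem \ref{commutant} we retain the closed graph argument of \cite{des}. We replace the Toeplitz projection of
\cite{projection} by a standard averaging over $I$, of the kind used by Hasegawa \cite{hasegawa}. Averaging on $\Kcal$
rather than on $\Hcal$ estimates the Hankel operator at the same time, so the three lemmas devoted to it in \cite{des} drop out.
The theorems of Cotlar and Sadosky \cite{cotlar} and of Fang and Xia \cite{fang-xia}, which \cite{des} quotes in order to reach
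Theorem \ref{concrete-commutant}, are proved directly in the form required. The results of \cite{des} stated above are
established in \S2 and \S3. The extension to $p = \infty$ is given separately in \S4.

\vspace{1cm}

\centerline{\textbf{\S2 \, Commutators with analytic Toeplitz operators}}

\vspace{.5cm}

Unless we say otherwise, limits and closures of operators refer to the weak operator topology. For $1 \leq p < \infty$
the balls $\{X : \|X\|_p \leq c\}$ are closed, because $\|X\|_p$ is the supremum of $|\mathrm{tr}(XF)|$ over the
finite-rank operators $F$ of norm at most one in the dual class. An operator on $\Hcal$ will also be regarded as an
operator from $\Hcal$ into $\Kcal$.

\begin{lem}\label{average}
For each $S \in B(\Hcal)$ there is an operator $Y \in B(\Kcal)$ which commutes with all $M_\theta$, $\theta \in I$, and whose
restriction $Y|\Hcal$ lies in the closed convex hull of $\{M_\theta^* S T_\theta : \theta \in I\}$.
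\end{lem}

\proof The closed convex hull of $\{M_\theta^* S P M_\theta : \theta \in I\}$ in $B(\Kcal)$ is compact. It is mapped into
itself by the commuting continuous affine maps $Z \mapsto M_\theta^* Z M_\theta$, $\theta \in I$. The Markov--Kakutani theorem
gives a common fixed point $Y$. Since each $M_\theta$ is unitary, $Y$ commutes with it. \proofend

\medskip
\textbf{Proof of Theorem \ref{commutant}.} By the closed graph theorem, the map $\Acal \to \Scal_p$, $g \mapsto [S,T_g]$, has
a finite norm $c$. For $\theta \in I$ we have
\[
M_\theta^* S T_\theta - S = M_\theta^* [S,T_\theta],
\]
so the operator $Y$ of Lemma \ref{average} satisfies $\| Y|\Hcal - S \|_p \leq c$. Multiplying by $P$ and by $1-P$ gives
\[
PY|\Hcal - S \in \Scal_p \qquad \text{and} \qquad (1-P)Y|\Hcal \in \Scal_p .
\]
Moreover $PY|\Hcal \in \Tcal$, since $\langle Y M_\theta x, M_\theta y\rangle = \langle Yx,y\rangle$ for $x,y \in \Hcal$.
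Under (M) we have $Y = M_f$, and the two relations read $T_f - S \in \Scal_p$ and $H_f \in \Scal_p$. The converse follows from
the identity $[T_f,T_g] = P M_g H_f$, valid for $g \in \Acal$. \proofend

\medskip
Part (i) of the next lemma is due to Cotlar and Sadosky \cite{cotlar}, and part (ii) to Fang and Xia \cite{fang-xia}.
In (ii) we use symmetry to reduce to a single test symbol, a technique known from the theory of M\"obius invariant
spaces \cite{afp}.

\begin{lem}\label{hankel}
Let $n \geq 2$ and $f \in L^\infty(\sigma)$. Then $f \in H^\infty(D)$ if either
\begin{itemize}
\item[(i)] $D = \D^n$ and $H_f$ is compact, or
\item[(ii)] $D = \B_n$ and $H_f \in \Scal_{2n}$.
\end{itemize}
\end{lem}

\proof (i) Let $m \in \mathbb{Z}^n$ have a negative entry $m_i$, and pick $j \neq i$. As $z^m z_j^k \perp H^2(\D^n)$,
\[
\hat{f}(m) = \langle H_f z_j^k, z^m z_j^k \rangle \qquad (k \geq 0).
\]
The right side tends to zero because $z_j^k \to 0$ weakly and $H_f$ is compact.

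(ii) Let $E_{a,b}$ be the space of spherical harmonics of bidegree $(a,b)$. Under the action $R_V h = h \circ V^{-1}$ of the unitary
group $U(n)$, these spaces are irreducible and pairwise inequivalent. Their orthogonal sum is $L^2(\sigma)$, and those with $b = 0$
span $H^2(\B_n)$ (Section 12.2 in \cite{rudin-ball}). Hence the component of $f$ in $E_{a,b}$ is
$f_{a,b} = \int \chi(V) R_V f \, dV$, where $\chi$ is a multiple of the conjugate character of $E_{a,b}$.
Since $H_{R_V f} = R_V H_f R_V^{-1}$, the weak integral
\[
H_{f_{a,b}} = \int \chi(V) \, R_V H_f R_V^{-1} \, dV
\]
has $\Scal_{2n}$-norm at most $\|\chi\|_\infty \|H_f\|_{2n}$. Suppose that $f_{a,b} \neq 0$ for some $b \geq 1$. Then
$\{\phi \in E_{a,b} : H_\phi \in \Scal_{2n}\}$ is a non-zero invariant subspace, so it is all of $E_{a,b}$. It remains
to show that this fails for $\phi = z_1^a \overline{z}_2^{\,b}$.

The monomials are orthogonal, with $w(\alpha) := \|z^\alpha\|^2 = (n-1)!\,\alpha!/(n-1+|\alpha|)!$.
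For $\alpha_2 \geq b$ put $\beta = \alpha + a e_1$ and $N = n-1+|\beta|$. Then
$\|\phi z^\alpha\|^2 = w(\beta + b e_2)$ and $\|P(\phi z^\alpha)\|^2 = w(\beta)^2/w(\beta - b e_2)$.
So the unit vectors $h_\alpha = z^\alpha/\|z^\alpha\|$ satisfy
\[
\|H_\phi h_\alpha\|^2 = \prod_{j=1}^{a} \frac{\alpha_1 + j}{N-a+j} \,
\left( \prod_{j=1}^{b} \frac{\alpha_2 + j}{N+j} - \prod_{j=1}^{b} \frac{\alpha_2 - b + j}{N-b+j} \right).
\]
If $\alpha_1, \alpha_2 \geq |\alpha|/3$ and $|\alpha|$ is large, all these fractions are at least $1/4$, and
\[
\frac{\alpha_2 + j}{N+j} - \frac{\alpha_2 - b + j}{N-b+j} = \frac{b(N - \alpha_2)}{(N+j)(N-b+j)} \geq \frac{1}{4|\alpha|}.
\]
Thus $\|H_\phi h_\alpha\|^2 \geq 4^{-a-b}/|\alpha|$. For large $l$, the number of such $\alpha$ with $|\alpha| = l$ is at least a
constant multiple of $l^{n-1}$. Since $2n \geq 2$, we conclude that
$\|H_\phi\|_{2n}^{2n} \geq \sum_\alpha \|H_\phi h_\alpha\|^{2n} = \infty$. \proofend

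\medskip
\textbf{Proof of Theorem \ref{concrete-commutant}.} Here $\Acal = H^\infty(D)$ and (M) holds. By Theorem \ref{commutant}, every
$S \in \Tcal_a^{\mathrm{ec},p}$ equals $T_f + K$ with $K \in \Scal_p$ and $H_f \in \Scal_p$. Lemma \ref{hankel} gives
$f \in H^\infty(D)$. The reverse inclusion is clear. \proofend

\vspace{1cm}

\centerline{\textbf{\S3 \, Schatten-class perturbations of Toeplitz operators}}

\vspace{.5cm}

For $g \in \Acal$ and $X \in B(\Hcal)$ write
\[
\Delta_g X = X - T_g^* X T_g .
\]
The maps $\Delta_g$ are linear and continuous and commute with one another, and $\Tcal$ is the common kernel of the
$\Delta_\theta$, $\theta \in I$. In particular, the ``if'' part of Theorem \ref{perturbation} is trivial. For every compact operator $C$,
\begin{equation}\label{limit}
g_k \to g \ \text{ weak}^* \text{ in } \Acal \quad \Longrightarrow \quad T_{g_k}^* C T_{g_k} \to T_g^* C T_g .
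\end{equation}
Indeed, in $\langle C T_{g_k} x, T_{g_k} y \rangle$ the first entry converges in norm and the second converges weakly.

\begin{prop}\label{baire}
Let $S \in B(\Hcal)$ be such that $\Delta_\theta S$ is compact for all $\theta \in I$. Let $\Ccal_1, \Ccal_2, \ldots$ be closed subsets of
$B(\Hcal)$ whose union contains all these operators. Then there are $m \geq 1$, $\eta \in I$ and $\rho \in (0,1)$ such that
\[
\Delta_{\eta g} S \in \Tcal + \Ccal_m
\]
whenever $g$ is the weak$^*$ limit of a sequence in $I$ and $\re \int g \, d\mu > \rho$.
\end{prop}

\proof If a sequence $(\theta_k)$ in $I$ converges to $\theta$ in $L^2(\mu)$, then $|\theta| = 1$ and $\theta_k \to \theta$ weak$^*$,
so $\theta \in I$. The isometries $T_{\theta_k}$ then converge weakly, hence strongly, to the isometry $T_\theta$, and
$\Delta_{\theta_k} S \to \Delta_\theta S$. Thus $I$ is complete in the $L^2$-metric and is covered by the closed sets
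$\{\theta \in I : \Delta_\theta S \in \Ccal_m\}$. By Baire's theorem, one of them contains a ball
$\{\theta \in I : \|\theta - \eta\|_2^2 < 2 - 2\rho\}$ with $\eta \in I$ and $0 < \rho < 1$.

Now let $\theta_k \in I$ converge weak$^*$ to $g$, where $\re \int g \, d\mu > \rho$. For large $k$,
\[
\|\eta \theta_k - \eta\|_2^2 = 2 - 2 \, \re \int \theta_k \, d\mu < 2 - 2\rho ,
\]
so the bounded sequence $(\Delta_{\eta\theta_k} S)$ has a cluster point $K \in \Ccal_m$. For each $\theta \in I$,
applying (\ref{limit}) to the compact operator $\Delta_\theta S$ gives
\[
\Delta_\theta \Delta_{\eta\theta_k} S = \Delta_{\eta\theta_k} \Delta_\theta S \longrightarrow
\Delta_{\eta g} \Delta_\theta S = \Delta_\theta \Delta_{\eta g} S .
\]
Hence $\Delta_\theta K = \Delta_\theta \Delta_{\eta g} S$ for all $\theta \in I$, which means that $\Delta_{\eta g} S - K \in \Tcal$. \proofend

\medskip
\textbf{Proof of Theorem \ref{perturbation} for $p < \infty$.} Suppose that $\Delta_\theta S \in \Scal_p$ for all $\theta \in I$.
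Apply Proposition \ref{baire} with $\Ccal_m = \{X : \|X\|_p \leq m\}$, and fix $r \in (\rho,1)$. By (N), the inner functions
\[
\frac{r + u^k}{1 + r u^k} = r + (1-r^2) \sum_{j \geq 1} (-r)^{j-1} u^{jk}
\]
converge weak$^*$ to the constant $r$. So $\Delta_{r\eta} S \in \Tcal + \Scal_p$, and therefore
\[
(1 - r^2) S = \Delta_{r\eta} S - r^2 \Delta_\eta S \in \Tcal + \Scal_p .
\]
Dividing by $1 - r^2$ finishes the proof. \proofend

\medskip
\textbf{Proof of Theorem \ref{concrete-perturbation}.} Conditions (M) and (N) were verified in \S1. Given Theorem \ref{perturbation}
for the exponent in question, we need only see that $\Tcal = \{T_f : f \in L^\infty(\sigma)\}$. Clearly each $T_f$ lies in $\Tcal$.
If $X \in \Tcal$, then Lemma \ref{average} and (M) give a function $f$ such that $T_f = P M_f|\Hcal$ belongs to the closed convex
hull of $\{T_\theta^* X T_\theta : \theta \in I\} = \{X\}$. \proofend

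\vspace{1cm}

\centerline{\textbf{\S4 \, Compact perturbations of Toeplitz operators}}

\vspace{.5cm}

The compact operators are not closed in the weak operator topology, and for them Proposition \ref{baire} gives only an
approximate conclusion. The error would be multiplied by $(1-r^2)^{-1}$ in the preceding proof. To avoid this we replace the
constant $r$ by a function of $u$ that is small at a suitable point of the unit circle $\T$. Localization at a point of $\T$ also
occurs in Xia's proof \cite{xia}. The following lemma selects the point without any assumption of essential normality.

\begin{lem}\label{point}
Let $s = s^*$ and $v$ be elements of a unital $C^*$-algebra with $v^* v = 1$ and $v^* s v = s$. Then there is a point $\zeta \in \T$ such that
\[
\| s - q(v)^* s \, q(v) \| \geq (1 - |q(\zeta)|^2) \, \|s\|
\]
for all polynomials $q \in \C[z]$.
\end{lem}

\proof Changing the sign of $s$ if necessary, choose a state taking the value $\|s\|$ at $s$, and let $\pi$ be its GNS representation.
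Put $V = \pi(v)$. The positive operator $Q = \|s\| - \pi(s)$ annihilates the cyclic vector, so $E = \ker Q \neq \{0\}$.
From $V^* Q V = Q$ and $Q \geq 0$ we get $VE \subset E$. The isometry $V|E$ has spectral radius one, and hence has an approximate
eigenvalue $\zeta \in \T$. Take unit vectors $x_k \in E$ with $\|V x_k - \zeta x_k\| \to 0$. Since $q(V) x_k \in E$,
\[
\langle \pi(s - q(v)^* s \, q(v)) x_k, x_k \rangle = \|s\| \, (1 - \|q(V) x_k\|^2),
\]
and the right side tends to $\|s\| \, (1 - |q(\zeta)|^2)$. \proofend

\medskip
\textbf{Proof of Theorem \ref{perturbation} for $p = \infty$.} Suppose that all $\Delta_\theta S$ are compact. Passing to real and
imaginary parts, we may assume that $S = S^*$. Define $\Phi(Z)$, for $Z \in B(\Hcal)$, as the limit of $T_{u^k}^* Z T_{u^k}$ along a
fixed free ultrafilter. Then $\Phi$ is a linear contraction which preserves adjoints, fixes $\Tcal$ pointwise and commutes with every $\Delta_g$.
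By (N) and (\ref{limit}) it annihilates the compact operators. So $\Delta_\theta \Phi(S) = \Phi(\Delta_\theta S) = 0$ for $\theta \in I$, that is,
$\Phi(S) \in \Tcal$. After subtracting $\Phi(S)$ from $S$ we may assume that $\Phi(S) = 0$. We show that the essential norm
$\|S\|_e$ is then zero.

Fix $\varepsilon > 0$ and let
\[
\Ccal_m = \{F + R : \mathrm{rank}\, F \leq m, \ \|R\| \leq \varepsilon\}.
\]
The condition $\mathrm{rank}\, F \leq m$ is closed, as it says that all determinants $\det(\langle F x_i, y_j\rangle)$ of order $m+1$ vanish.
So $\Ccal_m$ is closed, being the sum of a closed set and a compact set. Every compact operator lies in some $\Ccal_m$.
Let $m$, $\eta$ and $\rho$ be given by Proposition \ref{baire}, and let $\zeta$ be given by Lemma \ref{point} for the images of $S$ and $T_u$
in the Calkin algebra.

The set $\{u = \zeta\}$ is $\mu$-null, since the integral of $u^k$ over it tends to zero. The functions
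$f_t(z) = (1-t) \big((1 - \overline{\zeta} z)/2\big)^t$, $0 < t < 1$, belong to the disc algebra, have norm less than one and vanish at $\zeta$.
They tend to $1$ on $\T \setminus \{\zeta\}$ as $t \to 0$, so $\int f_t(u) \, d\mu \to 1$. Approximating a suitable $f_t$ uniformly, we find a
polynomial $q$ with
\[
\max_{\T} |q| < 1, \qquad |q(\zeta)| < \tfrac12, \qquad \re \int q(u) \, d\mu > \rho .
\]
Put $g = q(u)$. For $k \geq \deg q$ we have $\overline{g} u^k \in \Acal$, so the unimodular functions
\[
\frac{g + u^k}{1 + \overline{g} u^k} = g + (1 - |g|^2) \sum_{j \geq 1} (-\overline{g})^{j-1} u^{jk}
\]
belong to $I$. By (N) they converge weak$^*$ to $g$. (This is a classical device for proving Carath\'eodory's approximation theorem;
see Section 5.5 in \cite{rudin-polydisc}.) Proposition \ref{baire} now gives
\[
\Delta_{\eta g} S = X + F + R
\]
with $X \in \Tcal$, $F$ of finite rank and $\|R\| \leq \varepsilon$. Applying $\Phi$ yields $0 = X + \Phi(R)$, whence $\|X\| \leq \varepsilon$.
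The difference $\Delta_{\eta g} S - \Delta_g S = T_g^* (\Delta_\eta S) T_g$ is compact, and $T_g = q(T_u)$. By the choice of $\zeta$,
\[
\tfrac34 \, \|S\|_e \leq \|\Delta_g S\|_e = \|\Delta_{\eta g} S\|_e \leq 2\varepsilon .
\]
As $\varepsilon$ was arbitrary, $S$ is compact. \proofend

\medskip
We close with two consequences, both under (N). First, $\Delta_\theta S = -T_\theta^* [S,T_\theta]$ for $\theta \in I$, so the first assertion of
Theorem \ref{commutant} also holds for $p = \infty$. For regular $A$-isometries satisfying (N), this answers the question in \cite{des}
whether essential normality can be omitted from the corresponding theorem of \cite{projection}. Second, the proof in \S3 with
$\Ccal_m = \{F : \mathrm{rank}\, F \leq m\}$ shows that Theorem \ref{perturbation} remains true with the finite-rank operators in place of $\Scal_p$.

\end{document}
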